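\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\bP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathcal M}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fm}{\mathfrak m}
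\newcommand{\virt}{\mathrm{virt}}
\newcommand{\alg}{\mathrm{alg}}

\begin{document}
\title{Irrationality of homology-valued Pandharipande--Thomas series\\
for 3-folds with a torus action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a linear algebraic group $G$ act on a projective complex 3-manifold $X$.
Anderson and Joyce \cite{AnJo} proved that for superpositive curve classes the
generating function of Pandharipande--Thomas virtual classes is rational in each
{\it truncation\/} of $G$-equivariant homology, and predicted that this fails in
general without truncating. We prove their prediction. For $X$ Fano and
$G\subseteq\Aut(X)$, the untruncated series are all rational if and only if $G$
contains no nontrivial torus. For $X$ toric, rationality fails in every effective
class. The irrational series we find satisfy no linear differential equation with
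polynomial coefficients.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

Throughout, $X$ is a smooth, connected, projective 3-fold over $\C$, and $G$ is a
linear algebraic group acting on $X$. We assume that $G$ acts trivially on the
group $A_1^\alg(X)$ of 1-cycles modulo algebraic equivalence. All (co)homology has
rational coefficients. Further details on the next two definitions are given in
\S\ref{s2}.

\begin{dfn}
\label{def1}
Following \cite{PaTh1}, a {\it stable pair\/} $(F,s)$ consists of a pure
1-dimensional sheaf $F$ on $X$ and a section $s$ which generates $F$ away from
finitely many points. For an effective class $\beta\in A_1^\alg(X)$ and $n\in\Z$,
stable pairs with curve class $\beta$ and $\chi(F)=n$ form a projective scheme
$P_n(X,\beta)$, which has a $G$-equivariant virtual class. Following \cite{AnJo},
$\beta$ is {\it superpositive\/} if $c_1(X)$ is positive on $\beta$ and on all its
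effective summands. This is automatic when $X$ is Fano.
\end{dfn}

Let $\M$ be the moduli stack of perfect complexes on $X$, and $\M_0$ its connected
component containing $0$. The complexes $[\cO_X\to F]$, with $F$ in degree $0$,
define a morphism $P_n(X,\beta)\to\M$. Its image lies in a component depending on
$n$, so to form a generating function one translates it to $\M_0$. Equivariantly,
this involves a choice.

\begin{dfn}
\label{def2}
A {\it system of base points\/} for $\beta$ is a sequence of $G$-equivariant
perfect complexes $E_n$, with $E_n$ in the component of $\M$ to which
$P_n(X,\beta)$ maps. We call it {\it linear\/} if the equivariant Chern character
of $E_n$ is an affine linear function of $n$. Direct sum with $E_n[1]$ gives an
equivariant morphism $P_n(X,\beta)\to\M_0$. Write $[P_n(X,\beta)]^{0,G}_\virt$ for
the image of the virtual class, and set
\begin{equation*}
F^G_\beta(q)=\sum_{n\in\Z}[P_n(X,\beta)]^{0,G}_\virt\,q^n
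\in H^G_{2c_1(X)\cdot\beta}(\M_0)[[q]][q^{-1}].
\end{equation*}
Write $F^{G,\leqslant N}_\beta(q)$ for its image in the truncated equivariant
homology of \cite[\S 2.7]{AnJo}, in which equivariant parameters of degree greater
than $N$ are set to z\nobreak ero.

A series $F$ with coefficients in a $\Q$-vector space is {\it rational\/} if $LF$
is a Laurent polynomial for some nonzero $L\in\Q[q]$. It is {\it holonomic\/} if
this holds for some nonzero differential operator $L\in\Q[q,q\partial_q]$. Thus
rational series are holonomic.
\end{dfn}

The rationality conjecture of Pandharipande and Thomas \cite{PaTh2,Pand} concerns
the series obtained by pairing the virtual classes with one fixed descendent
insertion. For toric 3-folds it was proved, equivariantly, by Pandharipande and
Pixton \cite{PaPi}. For superpositive classes it was proved by Anderson and Joyce
\cite{AnJo}. Karpov and Moreira \cite{KaMo} independently proved the
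non-equivariant statement and the functional equation for these classes, assuming
$h^{p,0}(X)=0$ for $p>0$.

Anderson and Joyce in fact control all insertions at once. Here is their
\cite[Th.~1.5]{AnJo}. They leave the equivariant base points implicit, and we
understand them to be linear.

\begin{thm}[Anderson--Joyce]
\label{thmAJ}
Let $\beta$ be superpositive. If $G$ is trivial then $F^G_\beta(q)$ is rational.
For general $G$, the series $F^{G,\leqslant N}_\beta(q)$ is rational for every
$N\geqslant 0$. In both cases the poles lie at $0$ and at roots of unity.
\end{thm}

In \cite[Rem.~3.2]{AnJo} they predict that $F^G_\beta(q)$ itself is not rational in
general, because the poles of its truncations may have unbounded order. They give
no example. Our first main result says that on a Fano 3-fold, truncation is needed
for {\it every\/} group whose equivariant cohomology is nontrivial.

\begin{thm}
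\label{thmA}
Let $X$ be a Fano $3$-fold and $G\subseteq\Aut(X)$ a closed subgroup, and suppose
systems of base points are chosen for all effective classes. The following are
equivalent:
\begin{itemize}
\item[\bf(a)] $F^G_\beta(q)$ is rational for every effective $\beta$.
\item[\bf(b)] $F^G_\beta(q)$ is holonomic for every effective $\beta$.
\item[\bf(c)] $G$ has no subgroup isomorphic to $\Gm$.
\end{itemize}
\end{thm}

This is a consequence of our second main result, which identifies a class where
rationality fails, and needs no positivity. If $T\cong\Gm$ acts nontrivially on
$X$, the {\it source\/} $Z_-$ and {\it sink\/} $Z_+$ are the components of $X^T$
containing $\lim_{t\to0}t\cdot x$ and $\lim_{t\to\infty}t\cdot x$ for general
$x\in X$.

\begin{thm}
\label{thmB}
Let $T\cong\Gm$ be a subgroup of $G$ acting nontrivially on $X$. Suppose that
neither $Z_-$ nor $Z_+$ is a surface with numerically trivial canonical class. Let
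$\beta$ be the class of the closure of a general $T$-orbit. Then for every system
of base points, the coefficients of $F^G_\beta(q)$ span an infinite-dimensional
vector space, and $F^G_\beta(q)$ is not holonomic.
\end{thm}

To deduce Theorem \ref{thmA}, note that $x\mapsto\lim t\cdot x$ gives dominant
rational maps $X\dashrightarrow Z_\pm$. Fano varieties are rationally connected
\cite{KMM}, so $Z_\pm$ are too, and neither is a surface with numerically trivial
canonical class. Thus (b) implies (c). If (c) holds then the identity component of
$G$ is unipotent. Then $H^G_*(\M_0)$ is the subspace of $G$-invariants in
$H_*(\M_0)$, and (a) follows from the non-equivariant case of Theorem \ref{thmAJ}.
Clearly (a) implies (b).

By the same reasoning, Theorem \ref{thmB} applies to every nontrivial $\Gm$-action
on a rationally connected 3-fold. It also applies to any $X$ on which a subtorus of
$G$ of rank at least 2 acts faithfully, since a generic $\Gm$ in this torus fixes
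no surface. In rank 3 we can treat all classes.

\begin{thm}
\label{thmC}
Let $X$ be toric and $G=\Gm^3$. Then $F^G_\beta(q)$ is not holonomic, for any
effective class $\beta\ne0$ and any system of base points.
\end{thm}

So although each equivariant descendent series of a toric 3-fold is rational by
\cite{PaPi}, there is no nonzero effective class in which this lifts to homology.
Finally, we find the exact rate at which the poles grow in the simplest example.

\begin{thm}
\label{thmD}
Let $X=\bP^2\times\bP^1$, let $G=\Gm$ act on $\bP^1$ by
$\operatorname{diag}(t,t^{-1})$, and let $\beta=[\{x\}\times\bP^1]$. For linear
base points, $F^{G,\leqslant N}_\beta(q)$ has a pole of order at most $N+4$ at
$q=-1$, with equality whenever $4$ divides $N$.
\end{thm}

These results settle the question raised in \cite{AnJo} about the limits of
Theorem \ref{thmAJ}. That question is narrower than the Pandharipande--Thomas
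conjecture itself, and we prove no new case of the conjecture.

Theorem \ref{thmB} is proved in \S\ref{s3}, by the following steps:
\begin{itemize}
\item[(i)] Descendents separate the pieces of $P_n(X,\beta)^T$ on which $F$ has
different equivariant Chern characters. It is therefore enough to find, for
infinitely many $n$, two pieces with nonzero contribution whose Chern characters
move apart as $n$ grows.
\item[(ii)] We consider the piece $P_{M,M'}$ containing the pairs supported on a
general orbit closure, with cokernel of length $M$ at $Z_-$ and $M'$ at $Z_+$. It
also contains pairs on broken and nonreduced curves, which we do not attempt to
describe. We show only that $P_{M,0}\cong P_{0,0}$ as schemes.
\item[(iii)] For suitable $M$, the two obstruction theories on this scheme differ
in K-theory by a line bundle. Siebert's formula then relates the two virtual
classes.
\item[(iv)] The virtual class of $P_{0,0}$ maps with degree one to a quotient
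surface $Y$ of $X$ by $T$. Away from the singular points of $Y$, the line bundle in
(iii) is the pullback of $K_Y^{-1}$. Our hypothesis on $Z_-$ makes this
numerically nontrivial.
\end{itemize}
Theorems \ref{thmC} and \ref{thmD} are proved in \S\ref{s4}. The proof of Theorem
\ref{thmC} combines (i) with the description of torus-fixed stable pairs in
\cite{PaTh2}.

\section{Background material}
\label{s2}

\subsection{Stable pairs and virtual classes}
\label{s21}

Write $\fF$ for the universal sheaf on $X\times P_n(X,\beta)$, and $\pi$ for the
projection to $P_n(X,\beta)$. We abbreviate $R\pi_*$ to $\chi(-)$ and
$R\pi_*R\mathcal Hom$ to $\chi(-,-)$. By \cite{PaTh1} and Serre duality, the
virtual tangent bundle has equivariant K-theory class
\begin{equation}
T^\virt=\chi(\fF)-\chi(\fF\otimes K_X)^\vee-\chi(\fF,\fF).
\label{eqT}
\end{equation}

Let $T\subseteq G$ be a torus, and $\K$ the field of fractions of $H^*_T(*)$. For
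$a\in\prod_kH^{2k}_T(X)$, let $P^a\subseteq P_n(X,\beta)^T$ be the open and closed
subscheme where $\ch^T(F)=a$. Here $F$ carries the equivariant structure for which
$s$ is invariant. By Graber--Pandharipande \cite{GrPa}, the $T$-fixed part of the
obstruction theory is a perfect obstruction theory on $P^a$, and for every
equivariant class $D$,
\begin{equation}
\int_{[P_n(X,\beta)]^T_\virt}D=\sum_a\int_{[P^a]_\virt}\frac{D}{e(N^\virt)}
\quad\text{in }\K.
\label{eqloc}
\end{equation}
By \eqref{eqT} and equivariant Riemann--Roch, the $T$-character of $T^\virt$ is
constant on $P^a$. Hence so are the virtual dimension of $P^a$, and the component
$e_0\in\K\setminus\{0\}$ of $e(N^\virt)$ in $H^0(P^a)\otimes\K$.

The next lemma is a direct consequence of Siebert's formula \cite{Sieb}.

\begin{lem}
\label{lemS}
Let a projective scheme $P$ have two perfect obstruction theories, with virtual
tangent bundles $T_1,T_2$ of constant rank and virtual classes $[P]_1,[P]_2$. If
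$\ch T_2=\ch T_1-\ch\cL$ for a line bundle $\cL$, then
$[P]_2=c_1(\cL)\cap[P]_1$ in $H_*(P)$.
\end{lem}

\begin{proof}
Siebert's formula says that $[P]_i$ is the component of dimension $\rank T_i$ of
$c(T_i)^{-1}\cap c_F(P)$, where Fulton's class $c_F(P)$ depends only on the scheme
$P$. Put $d=\rank T_1$ and $\gamma=c(T_1)^{-1}\cap c_F(P)$. Then
$[P]_2=c_1(\cL)\cap\gamma_d+\gamma_{d-1}$, and $\gamma_d=[P]_1$.

Resolve $T_1$ by vector bundles $V_0\to V_1$, and let $C\subseteq V_1$ be the
Behrend--Fantechi cone, which has dimension $\rank V_0$. Then
$\gamma=c(V_1)\cap s(C)$. This is the pushforward of
$c(\xi)\cap[\bP(C\oplus1)]$, where $\xi$ is the universal quotient bundle on
$\bP(V_1\oplus1)$, as in \cite[proof of Prop.~6.1]{Fult}. Since
$\rank\xi=\rank V_1$, we have $\gamma_{d-1}=0$.
\end{proof}

\subsection{Descendents}
\label{s22}

We use the equivariant homology of \cite[\S 2.7]{AnJo}. It restricts from $G$ to a
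torus $T\subseteq G$, and has a pairing
$H^T_k(\M_0)\times H_T^l(\M_0)\to H_T^{l-k}(*)$. For $\eta\in H^{\rm even}_T(X)$
put
\begin{equation*}
\sigma_k(\eta)=\pi_*\bigl(\ch^T_k(\mathcal U)\cup\eta\bigr)\in H^*_T(\M_0),
\end{equation*}
where $\mathcal U$ is the universal complex on $X\times\M_0$. Let $\cD$ be the
polynomial $\K$-algebra on symbols $\sigma_k(\eta)$, where $k\geqslant0$ and $\eta$
runs over a homogeneous basis of the free $H_T^*(*)$-module $H_T^{\rm even}(X)$.
Pairing with $[P_n(X,\beta)]^{0,G}_\virt$ defines a $\K$-linear map
\begin{equation*}
\lambda_n:\cD\longrightarrow\K.
\end{equation*}
Set $b_n=\ch^T(\cO_X\oplus E_n)$. The pullback of $\sigma_k(\eta)$ to
$P_n(X,\beta)$ is
\begin{equation}
\pi_*\bigl(\ch_k^T(\fF)\cup\eta\bigr)-\int_X(b_n)_k\cup\eta.
\label{eqsig}
\end{equation}

\subsection{The quotient surface at the source}
\label{s23}

Let $T=\Gm$ act faithfully on $X$, and write $Z=Z_-$. By Bia\l ynicki-Birula
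\cite{Bial}, the points flowing to $Z$ as $t\to0$ form an open set $W$. The limit
map $\rho:W\to Z$ is affine, and $\rho_*\cO_W=\bigoplus_{j\geqslant0}A_j$ is locally
a polynomial algebra over $A_0=\cO_Z$ on $3-\dim Z$ generators of degrees $w_i>0$.
The $w_i$ have no common factor. Put $|w|=\sum_iw_i$. We grade all
$T$-representations with this sign convention, and in characters we write $t$ for
degree 1.

If $B$ is a scheme with trivial action and $F$ an equivariant coherent sheaf on
$X\times B$, we write $F_j$ for the degree $j$ part of $\rho_*(F|_{W\times B})$.
This is a coherent sheaf on $Z\times B$. If $B$ is projective and $F$ is flat over
$B$ then
\begin{equation}
\sum\nolimits_j[F_j]\,t^j=\Bigl(\sum\nolimits_j[(L\iota^*F)_j]\,t^j\Bigr)
\Bigl(\sum\nolimits_j[A_j]\,t^j\Bigr)\quad\text{in }K^0(Z\times B)((t)),
\label{eqK}
\end{equation}
where $\iota:Z\hookrightarrow X$. For a vector bundle, \eqref{eqK} follows by
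filtering by powers of the ideal of $Z$. The general case follows by taking a
finite equivariant locally free resolution.

Put $U=W\setminus Z$. It has an affine quotient morphism
\begin{equation*}
p:U\longrightarrow Y=\Proj_Z\bigl(\textstyle\bigoplus_jA_j\bigr),\qquad
p_*\cO_U=\bigoplus_{j\in\Z}\cO_Y(j),
\end{equation*}
where $Y$ is a normal projective surface. The sheaves $\cO_Y(j)$ are reflexive of
rank one, and so are invertible on the smooth locus $Y^\circ$, whose complement is
finite. If $\ell$ is divisible by every $w_i$ then $\cO_Y(\ell)$ is invertible on
$Y$, and $\cO_Y(j+\ell)=\cO_Y(j)\otimes\cO_Y(\ell)$. Contracting with the vector
field generating $T$ identifies invariant 3-forms on $U$ with 2-forms on the
orbifold $[U/T]$. Therefore
\begin{equation}
(p_*K_U)_0|_{Y^\circ}\cong K_{Y^\circ}.
\label{eqKY}
\end{equation}

There are three cases. If $\dim Z=2$ then $Y=Z$. If $\dim Z=1$ then $Y\to Z$ is a
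$\bP^1$-bundle. If $Z$ is a point then $Y$ is a weighted projective plane. All this
applies equally to $Z_+$, after inverting the action.

\section{Proof of Theorem \ref{thmB}}
\label{s3}

\subsection{A criterion for a series not to be holonomic}
\label{s31}

In this subsection $T\subseteq G$ is a torus of any rank.

\begin{dfn}
We call $a$ {\it visible\/} in $P_n(X,\beta)$ if the term of \eqref{eqloc} indexed
by $a$ is nonzero for some $D\in\cD$.
\end{dfn}

Suppose $P^a$ has virtual dimension $d$, and some $\theta\in H^{2d}(P^a,\Q)$ lies in
the image of $\cD\to H^*(P^a)\otimes\K$ and has $\int_{[P^a]_\virt}\theta\ne0$. Then
$a$ is visible, since for degree reasons the corresponding term of \eqref{eqloc} is
$e_0^{-1}\int_{[P^a]_\virt}\theta$.

\begin{prop}
\label{propcrit}
Consider the differences $a-a'$, where $a$ and $a'$ are visible in the same
$P_n(X,\beta)$, and $n$ varies. If there are infinitely many such differences, then
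for every system of base points the coefficients of $F^G_\beta(q)$ span an
infinite-dimensional vector space, and $F_\beta^G(q)$ is not holonomic.
\end{prop}

\begin{proof}
For $c\in\prod_kH_T^{2k}(X)$, let $\fm_c\subset\cD$ be the maximal ideal generated
by the elements $\sigma_k(\eta)-\int_Xc_k\cup\eta$. By equivariant Poincar\'e
duality, different $c$ give different ideals. By \eqref{eqsig}, the ideal
$\fm_{a-b_n}$ maps to the nilpotent ideal $H^{>0}(P^a)\otimes\K$. So the term of
\eqref{eqloc} indexed by $a$, viewed in the $\cD$-module
$\operatorname{Hom}_\K(\cD,\K)$, is killed by a power of $\fm_{a-b_n}$. By the
Chinese Remainder Theorem, \eqref{eqloc} is the primary decomposition of
$\lambda_n$. Hence the support of $\lambda_n$ is the finite set
\begin{equation*}
S_n=\bigl\{a-b_n:a\text{ is visible in }P_n(X,\beta)\bigr\}.
\end{equation*}

Suppose the coefficients of $F^G_\beta(q)$ span a finite-dimensional space. Then
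every $\lambda_n$ is a linear combination of a fixed finite set of them, so
$S=\bigcup_nS_n$ is finite. Each difference $a-a'$ in the statement is a difference
of two elements of $S$, a contradiction.

Finally, the coefficients $\xi_n$ of a holonomic Laurent series always span a
finite-dimensional space. Indeed, write the operator as
$\sum_{j\geqslant j_0}q^jf_j(q\partial_q)$ with $f_{j_0}\ne0$. For $n\gg0$ we have
$f_{j_0}(n)\ne0$, and the differential equation expresses $\xi_n$ as a linear
combination of earlier coefficients.
\end{proof}

\subsection{Fixed stable pairs near the source}
\label{s32}

From now until the end of \S\ref{s3} we are in the situation of Theorem
\ref{thmB}. Dividing $T$ by a finite subgroup does not change rational equivariant
cohomology, so we may assume that $T$ acts faithfully. We use the notation of
\S\ref{s23}.

Let $Y'\subseteq Y^\circ$ be the dense open set of free orbits which flow to $Z_+$
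as $t\to\infty$. Such an orbit extends to a morphism $\nu:\bP^1\to X$, birational
onto a curve of class $\beta$. For $M,M'\geqslant0$, the sheaf
$\nu_*\cO_{\bP^1}(M\cdot0+M'\cdot\infty)$ with its canonical section is a
$T$-fixed stable pair. Its equivariant Chern character $a(M,M')$ does not depend on
the orbit, since $Y'$ is connected. Put
\begin{equation*}
P_{M,M'}=P^{a(M,M')}\subseteq P_{M+M'+1}(X,\beta)^T.
\end{equation*}

\begin{prop}
\label{propnf}
Let $P=P_{M,M'}$, with universal sheaf $\fF$. There are a morphism $y:P\to Y$ and
line bundles $R_j$ on $P$ for $j\in\Z$ with the following properties.
\begin{itemize}
\item[\bf(a)] The degree $j$ part of $p_*(\fF|_{U\times P})$ is $R_j$, supported on
the graph of $y$. It is a quotient of $y^*\cO_Y(j)$.
\item[\bf(b)] Restriction to $U$ identifies $\rho_*(\fF|_{W\times P})$ with the
submodule $\bigoplus_{j\geqslant-M}R_j$ of $\bigoplus_{j\in\Z}R_j$, pushed forward
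to $Z\times P$.
\end{itemize}
The analogous statements hold at $Z_+$, with $M'$ in place of $M$.
\end{prop}

\begin{proof}
First take a single point $(F,s)$ of $P$. By \eqref{eqK}, the Hilbert polynomial of
$F_j$ depends only on $\ch^T(F)$, so it can be computed from
$\nu_*\cO_{\bP^1}(M\cdot0+M'\cdot\infty)$. Thus $F_j$ has length one for
$j\geqslant-M$ and vanishes for $j<-M$. In particular, the support of $F$ contains
no curve in $Z$.

Let $\widetilde F_j$ be the degree $j$ part of $p_*(F|_U)$. By purity,
$F_j\to\widetilde F_j$ is injective, and by Serre's theorem on graded modules it is
an isomorphism for $j\gg0$. If $\ell$ is a common multiple of the $w_i$, then
$\widetilde F_{j+\ell}=\widetilde F_j\otimes\cO_Y(\ell)$. So every
$\widetilde F_j$ has length one, and $F_j=\widetilde F_j$ for all $j\geqslant-M$.

Now define $R_j$ to be the degree $j$ part of $p_*(\fF|_{U\times P})$. As $p$ and
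$\rho$ are affine, the sheaves $R_j$ and $\fF_j$ are flat over $P$, and their
formation commutes with base change. The cokernel of a fixed stable pair is
supported on $X^T$, which does not meet $U$. So $\fF|_{U\times P}$ is a quotient of
$\cO_{U\times P}$. It follows that $R_0$ is the structure sheaf of a flat family of
length one subschemes of $Y$, that is, of the graph of a morphism $y:P\to Y$. Each
$R_j$ is an $R_0$-module, flat over $P$ with fibres of length one. This proves (a).

By the first part of the proof, the map $\fF_j\to R_j$ is an isomorphism on every
fibre for $j\geqslant-M$, and $\fF_j$ has zero fibres for $j<-M$. Flatness now gives
(b).
\end{proof}

\begin{prop}
\label{propiso}
There is an isomorphism of schemes $P_{M,0}\cong P_{0,0}$ over $Y$, identifying the
line bundles $R_j$. Under it, the two universal sheaves $\fF^M,\fF^0$ lie in an
exact sequence
\begin{equation}
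0\longrightarrow\fF^0\longrightarrow\fF^M\longrightarrow Q\longrightarrow0,
\qquad\rho_*Q=\textstyle\bigoplus_{-M\leqslant j<0}R_j,
\label{eqQ}
\end{equation}
where $Q$ is supported set-theoretically on $Z\times P_{0,0}$. If every $w_i$
divides $M$, then on $W\times P_{0,0}$ the sheaves $\fF^M$ and $\fF^0$ differ by
tensoring with an equivariant line bundle pulled back from $P_{0,0}$.
\end{prop}

\begin{proof}
Given the universal family on $P_{0,0}$, leave it unchanged on $X\setminus Z$, and
on $W$ replace $\bigoplus_{j\geqslant0}R_j$ by $\bigoplus_{j\geqslant-M}R_j$. The
result is a flat family of fixed stable pairs in class $\beta$. On each fibre the
Chern character changes by that of $(t^{-1}+\cdots+t^{-M})\cO_z$ for some $z\in Z$.
As $Z$ is connected, the new Chern character is $a(M,0)$. So we have a morphism
$P_{0,0}\to P_{M,0}$.

Conversely, the section of a fixed pair has degree 0, so discarding the terms of
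negative degree on $W$ gives a morphism $P_{M,0}\to P_{0,0}$. The two are inverse by
Proposition \ref{propnf}(b). The last assertion holds because
$R_{j-M}=R_j\otimes y^*\cO_Y(-M)$, compatibly with the module structure.
\end{proof}

\begin{prop}
\label{propdeg}
The scheme $P_{0,0}$ has virtual dimension $2$, and $y_*[P_{0,0}]_\virt=[Y]$.
\end{prop}

\begin{proof}
We compute the coefficient of $t^0$ in \eqref{eqT} at $F=\nu_*\cO_{\bP^1}$. For
$\chi(F)$ it is 1. The line bundle $\nu^*K_X$ has only sections of positive degree
on $\bP^1\setminus\{\infty\}$, only sections of negative degree on
$\bP^1\setminus\{0\}$, and a line of invariant sections on the overlap. So for
$\chi(F\otimes K_X)$ the coefficient is $-1$.

By localization, $\chi(F,F)$ is a sum of terms from $Z_-$ and $Z_+$. By
\eqref{eqK}, at $Z=Z_-$ we have
\begin{equation*}
[L\iota^*F]=[\cO_{\nu(0)}]\cdot(1-t)^{-1}\textstyle\prod_i(1-t^{w_i}).
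\end{equation*}
If $\dim Z>0$ then the term from $Z$ vanishes, since $\chi_Z(\cO_z,\cO_z)=0$. If
$Z$ is a point, the term is
\begin{equation*}
\frac{(1-t^{-w_1})(1-t^{-w_2})(1-t^{-w_3})}{(1-t)(1-t^{-1})}\in t^{-1}\Z[t^{-1}].
\end{equation*}
In both cases it has no constant term, and the same holds at $Z_+$. So the virtual
dimension is $1+1-0=2$.

A pair in $y^{-1}(Y')$ has in its support an orbit closure of class $\beta$. It is
therefore supported on this curve alone, which is covered by the attracting open
sets of $Z_-$ and $Z_+$. Over $Y'$ the surjections $y^*\cO_Y(j)\to R_j$ are
isomorphisms. So Proposition \ref{propnf}, applied at both ends, shows that the
universal family on $y^{-1}(Y')$ is the pullback of the family of pairs
$\nu_*\cO_{\bP^1}$ on $Y'$. Thus $y^{-1}(Y')\to Y'$ is an isomorphism. On this open
set $P_{0,0}$ is smooth of the virtual dimension, so its virtual class restricts to
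the fundamental class. As $Y$ is an irreducible surface, the result follows.
\end{proof}

\subsection{The virtual class of \texorpdfstring{$P_{M,0}$}{P(M,0)}}
\label{s33}

Write $P=P_{0,0}$. Let $\cK$ be the degree 0 part of
$p_*\bigl((\fF^0\otimes K_X)|_{U\times P}\bigr)$. Locally over $Z$, the bundle
$K_X|_W$ has a generator of degree $|w|$. So $\cK$ is a line bundle on $P$, locally
isomorphic to $R_{-|w|}$. It is a quotient of $y^*(p_*K_U)_0$, so \eqref{eqKY}
gives
\begin{equation}
\cK\cong y^*K_{Y^\circ}\quad\text{on }y^{-1}(Y^\circ).
\label{eqcK}
\end{equation}

\begin{prop}
\label{propvir}
If $M\geqslant|w|$ is divisible by every $w_i$, then
\begin{equation*}
[P_{M,0}]_\virt=-c_1(\cK)\cap[P_{0,0}]_\virt\quad\text{in }H_2(P).
\end{equation*}
\end{prop}

\begin{proof}
By Proposition \ref{propiso}, the classes $\ch^T(\fF^M)^\vee\ch^T(\fF^M)$ and
$\ch^T(\fF^0)^\vee\ch^T(\fF^0)$ agree on $Z\times P$. They also agree on the other
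components of $X^T\times P$, near which $\fF^M=\fF^0$. Restriction from
$H_T^*(X\times P)$ to $H_T^*(X^T\times P)$ is injective, so the classes are equal.
By Riemann--Roch, $\chi(\fF^M,\fF^M)$ and $\chi(\fF^0,\fF^0)$ have the same
equivariant Chern character.

Hence, by \eqref{eqT} and \eqref{eqQ}, passing from $\fF^0$ to $\fF^M$ changes
$\ch^T(T^\virt)$ by the Chern character of $\chi(Q)-\chi(Q\otimes K_X)^\vee$. Now
$\chi(Q)$ lies in negative degrees, and the degree 0 part of $\chi(Q\otimes K_X)$ is
$\cK$, since $0<|w|\leqslant M$. So the Chern character of the fixed part of
$T^\virt$ changes by $-\ch(\cK^{-1})$. Apply Lemma \ref{lemS} with
$\cL=\cK^{-1}$.
\end{proof}

To detect this class we need enough descendents.

\begin{lem}
\label{lemdesc}
For all $i,j$ and $\eta\in H^{\rm even}(Z)$, the non-equivariant class
$\pi_*(\ch_i(\fF_j)\cup\eta)$ lies in the image of $\cD\to H^*(P_{M,0})\otimes\K$.
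\end{lem}

\begin{proof}
Write $H_T^*(*)=\Q[\epsilon]$, with $\ch^T(t)=e^\epsilon$. Set
$x_{i,j}=\pi_*\bigl(\ch_i((L\iota^*\fF)_j)\cup\eta\bigr)$. Only finitely many
$x_{i,j}$ are nonzero. Up to a constant, $k!\,\epsilon^{-k}\sigma_k(\iota_*\eta)$
maps to
\begin{equation*}
\sum\nolimits_{i,j}\epsilon^{-i}\,\frac{d^i(u^k)}{du^i}\Big|_{u=j}\,x_{i,j}.
\end{equation*}
The functionals $f\mapsto f^{(i)}(j)$ on $\Q[u]$ are linearly independent. So each
$x_{i,j}$ is in the image of $\cD$. This holds for every $\eta$, and the lemma
follows from \eqref{eqK}.
\end{proof}

\begin{prop}
\label{propvis}
For $M$ as in Proposition {\rm\ref{propvir}}, $a(M,0)$ is visible in
$P_{M+1}(X,\beta)$.
\end{prop}

\begin{proof}
First we show that for each Cartier divisor $\Gamma$ on $Y$,
\begin{equation}
\int_{[P_{M,0}]_\virt}y^*\Gamma=-K_Y\cdot\Gamma.
\label{eqint}
\end{equation}
By linearity we may take $\Gamma$ to be a very ample curve contained in $Y^\circ$.
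Then $y^*\Gamma\cap[P_{0,0}]_\virt$ is represented by a 1-cycle on $y^{-1}(\Gamma)$,
which pushes forward to $[\Gamma]$ by Proposition \ref{propdeg}. So \eqref{eqint}
follows from Proposition \ref{propvir} and \eqref{eqcK}.

By the comment before Proposition \ref{propcrit}, it remains to find $\Gamma$ with
$K_Y\cdot\Gamma\ne0$ and with $y^*\Gamma$ in the image of $\cD$. The sheaf $\fF_0$
is the structure sheaf of the graph of $P\to Y\to Z$. So Lemma \ref{lemdesc}, with
$i=\dim Z$ and $j=0$, shows that the pullback of any divisor on $Z$ is in the image
of $\cD$.

If $\dim Z=2$ then $Y=Z$, and a suitable $\Gamma$ exists by the hypothesis of
Theorem \ref{thmB}. If $\dim Z=1$, take $\Gamma$ to be a fibre of $Y\to Z$, so that
$K_Y\cdot\Gamma=-2$. If $Z$ is a point, take $\Gamma=c_1(\cO_Y(\ell))$ with
$\ell=w_1w_2w_3$. Then $y^*\Gamma=c_1(\fF_\ell)$ is in the image of $\cD$ by Lemma
\ref{lemdesc}, and $K_Y\cdot\Gamma<0$ since $-K_Y$ and $\Gamma$ are both ample.
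\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
\label{s34}

Let $M$ be large and divisible by all the weights at $Z_-$ and $Z_+$. By
Proposition \ref{propvis} and its analogue at the sink, both $a(M,0)$ and $a(0,M)$
are visible in $P_{M+1}(X,\beta)$. The equivariant Euler characteristics of the
corresponding sheaves differ by $\sum_{j=1}^M(t^{-j}-t^j)$. So the differences
$a(M,0)-a(0,M)$ are distinct for distinct $M$, and Theorem \ref{thmB} follows from
Proposition \ref{propcrit}. \qed

\begin{rem}
Suppose in Theorem \ref{thmB} that $\beta$ is superpositive and the base points are
linear. The proof of \cite[Prop.~3.5]{AnJo} shows that the coefficients of
$F_\beta^{G,\leqslant N}(q)$ are quasi-polynomial in $n$, with a period and a range
of validity independent of $N$. Only the degrees depend on $N$. If these degrees
were bounded then $F^G_\beta(q)$ would be rational, as equivariant homology is the
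inverse limit of its truncations. So at some root of unity the order of the pole of
$F_\beta^{G,\leqslant N}(q)$ tends to infinity with $N$. This is the behaviour
anticipated in \cite[Rem.~3.2]{AnJo}.
\end{rem}

\section{Proofs of Theorems \ref{thmC} and \ref{thmD}}
\label{s4}

\subsection{Proof of Theorem \ref{thmC}}
\label{s41}

Take $T=G=\Gm^3$. Represent $\beta$ by a cycle $\sum_ed_eC_e$, where the $C_e$ are
distinct invariant curves and $d_e>0$. Each $C_e$ is the intersection of two toric
divisors $D_e,D_e'$. Let $\widehat C_e$ be the complete intersection of $d_eD_e$ and
$D_e'$. Let $B_e,B_e'$ be the toric divisors transverse to $C_e$ at its two fixed
points. For positive integers $m_e,m_e'$, put
\begin{equation*}
F_e=\cO_{\widehat C_e}(m_eB_e+m'_eB'_e),\qquad F=\textstyle\bigoplus_eF_e.
\end{equation*}
With the sum of the canonical sections, $F$ is a fixed stable pair in class
$\beta$. Let $a=\ch^T(F)$. We claim that if all $m_e,m_e'$ are large, then $P^a$ is
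one reduced point and has virtual dimension 0.

For the first statement we argue as in \cite{PaTh2}. Take a family $F'$ of pairs in
$P^a$ over a local Artin ring $R$, and restrict it to a toric chart with
coordinates $x_1,x_2,x_3$. Its weight spaces $F'_u$, for $u\in\Z^3$, are free
$R$-modules with ranks determined by $a$. The localization $F'[x_i^{-1}]$ is
generated by the section, and its weight spaces are also free with ranks determined
by $a$. So it equals $F[x_i^{-1}]\otimes R$ as a quotient of
$R[x_1,x_2,x_3,x_i^{-1}]$. By purity,
\begin{equation*}
F'_u\longrightarrow\textstyle\bigoplus_{i=1}^3F[x_i^{-1}]_u\otimes R
\end{equation*}
is injective on the closed fibre. If all $u_i\geqslant0$ the two sides have the same
rank. Otherwise the right hand side has rank at most one. So $F'_u$ is zero or
maps isomorphically to the right hand side, according to its rank. Hence
$F'=F\otimes R$ as pairs.

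For the second statement, write $T^\virt(-)$ for the expression \eqref{eqT}
evaluated on a sheaf, and put $Q_e=F_e/\cO_{\widehat C_e}$. Let $N_e$ be the normal
bundle of $\widehat C_e$. The Koszul resolution gives
$T^\virt(\cO_{\widehat C_e})=\chi(N_e)$. Therefore
\begin{equation*}
T^\virt(F)=\sum\nolimits_e\bigl(\chi(N_e)+\chi(Q_e)-\chi(Q_e\otimes K_X)^\vee\bigr)
-\sum\nolimits_{e\ne f}\chi(F_e,F_f).
\end{equation*}
We check that no term contains the trivial character. In a chart where
$\widehat C_e=\{x_2^{d_e}=x_3=0\}$, the weights of local sections of $N_e$, $Q_e$
and $Q_e\otimes K_X$ have, respectively, a negative exponent of $x_2$ or $x_3$, a
negative exponent of $x_1$, and a positive exponent of $x_3$. This deals with the
first sum. The term $\chi(F_e,F_f)$ is zero unless $C_e$ and $C_f$ meet, in which
case they are, say, the $x_1$- and $x_2$-axes of one chart. It is then a fixed
Laurent polynomial multiplied by $x_1^{m}x_2^{-m'}$, where $m\in\{m_e,m_e'\}$ and
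$m'\in\{m_f,m_f'\}$. For large $m,m'$ this has no constant term. The claim follows.

Thus $a$ is visible. Now fix one $e$, and vary $(m_e,m_e')$ keeping $m_e+m_e'$
fixed. This preserves $n=\chi(F)$ and changes $a$. So the number of visible
characters in $P_n(X,\beta)$ is unbounded as $n$ varies, and Proposition
\ref{propcrit} applies. \qed

\subsection{Proof of Theorem \ref{thmD}}
\label{s42}

Write $S=\bP^2$, $\kappa=c_1(K_S)$ and $H_G^*(*)=\Q[\epsilon]$. Let
$h=c_1(\cO_{\bP^1}(1))$, so that $h^2=\epsilon^2$. For $n=m+1\geqslant2$ we have
$P_n(X,\beta)=S\times\bP^m$, where $\bP^m$ is the linear system of
$\cO_{\bP^1}(m)$. Put $z=c_1(\cO_{\bP^m}(1))$. Then $\fF$ is a line bundle with
first Chern class $mh+z$, supported on the diagonal of $S$ times
$\bP^1\times\bP^m$. By \eqref{eqT}, the obstruction bundle has class
\begin{equation*}
K_S^{-1}+\bigl(H^0(\cO_{\bP^1}(m-2))\otimes\cO_{\bP^m}(1)\otimes K_S\bigr)^\vee.
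\end{equation*}
To integrate a polynomial in $z$ over $\bP^m$, one divides by
$\prod_{j=0}^m(z+(m-2j)\epsilon)$, expands at $z=\infty$, and takes the coefficient
$[z^{-1}]$. So for $g\in H^*(S)[\epsilon,z]$,
\begin{equation}
\begin{gathered}
\int_{[P_n(X,\beta)]^G_\virt}g=(-1)^m\int_S\kappa\,[z^{-1}](g\,\Phi),\\
\Phi=\frac1{z^2-m^2\epsilon^2}\prod_{j=1}^{m-1}
\Bigl(1+\frac{\kappa}{z+(m-2j)\epsilon}\Bigr).
\end{gathered}
\label{eqPhi}
\end{equation}
In the logarithm of the product, the coefficient of $z^{-k}$ is a polynomial in $m$
of degree at most $k$. Hence $[z^{-k}]\Phi$ is a polynomial in $m$ of degree at most
$k-2$. It follows that if $g$ is a polynomial of total degree $\delta$ in $(m,z)$,
then \eqref{eqPhi} is $(-1)^m$ times a polynomial in $m$ of degree at most
$\delta-1$.

As $X$ is toric, $H^*(\M_0)$ is generated by the $\sigma_k(\eta)$ of positive
degree, by Gross \cite{Gros}. By Leray--Hirsch, $H_G^*(\M_0)$ is a free
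$\Q[\epsilon]$-module spanned by monomials in them. So a class in
$H_4^{G,\leqslant N}(\M_0)$ is equivalent to its pairings with the monomials of
cohomological degree at most $N+4$.

If $\sigma_k(\eta)$ has degree $2e>0$, then $k-2\leqslant e+1\leqslant2e$. By
Riemann--Roch for the diagonal of $S$, the first term of \eqref{eqsig} has total
degree at most $k-2$ in $(m,z)$. The second has degree at most 1 in $m$, as the
base points are linear. Thus each monomial above has $\delta\leqslant N+4$, and
gives $(-1)^m$ times a polynomial in $m$ of degree at most $N+3$. So the pole at
$q=-1$ has order at most $N+4$.

Now let $N=4r$. The pullback of $\sigma_4(1)$ is $mz$ plus terms of total degree at
most 1 in $(m,z)$. The monomial $\sigma_4(1)^{2r+2}$ has cohomological degree
$N+4$. Modulo terms of degree at most $4r+2$ in $m$, its integral is $(-1)^m$ times
\begin{equation*}
m^{2r+2}\int_S\kappa\,[z^{-2r-3}]\Phi
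=9\,\epsilon^{2r}m^{2r+2}\sum_{i=0}^rm^{2r-2i}\sum_{j=1}^{m-1}(m-2j)^{2i}.
\end{equation*}
The coefficient of $m^{4r+3}$ here is
$9\,\epsilon^{2r}\sum_{i=0}^r(2i+1)^{-1}$, which is nonzero and survives the
truncation. So the pole has order exactly $N+4$. \qed

\end{document}
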